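\documentclass[reqno, 12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\te}{\vartheta}
\renewcommand{\phi}{\varphi}
\newcommand{\orb}{\mathcal{O}}

\title{Concave fiber maps and a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Alsed\`a and Misiurewicz that
concavity of the fiber maps of a skew product forces contraction in
the fibers, whatever the map in the base. One tangent line inequality
covers both the monotone and the nonmonotone case. It also shows that
the distances between two trajectories are square summable, and this
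rate cannot be improved.
\end{abstract}
\maketitle

\section{Introduction}

Our aim is to explain, with as little computation as possible, why
concave interval maps bring trajectories together. The question comes
from the study of skew products
\begin{equation}\label{skew}
F(\te,x)=(R(\te),\psi_\te(x))
\end{equation}
on $B\times[0,a]$, where $R$ maps the \emph{base} $B$ to itself and
each \emph{fiber map} $\psi_\te\colon[0,a]\to[0,a]$ is concave and
fixes $0$.

For an irrational rotation in the base, attractors of systems with
concave fiber maps were studied by Keller~\cite{Keller} in the
increasing case, and by Alsed\`a and Misiurewicz~\cite{AMuni} in the
unimodal one. Later, Alsed\`a and Misiurewicz~\cite{AM} discovered
that the base is irrelevant for contraction. Their main theorem on
concavity (Theorem~5.3 of~\cite{AM}, together with its monotone
version, Theorem~5.2)\footnote{We use the numbering of the arXiv
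version. The first part of~\cite{AM}, on noninvertible base maps, is
independent of concavity and is not discussed here.} deals with an
arbitrary sequence of maps that are uniformly concave relative to
their heights. It says that the distance between two positive
trajectories $(x_n)$ and $(y_n)$ tends to $0$, provided that the maps
are monotone or the trajectories stay to the left of the so-called
isoclinic points.

The proof in~\cite{AM}, which is the only one we know in this
generality, follows the quantity
\[
\kappa(u,v)=\frac{|u-v|}{\min\{u,v\}}\qquad(u,v>0)
\]
and bounds the \emph{factor} by which it shrinks in one step. This
takes one estimate for the steps that preserve the order of the two
points, another for those that reverse it, and a lower bound for the
isoclinic point. The first estimate degenerates near $0$ and the
second near the isoclinic point, so an argument with subsequences is
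needed at the end.

We keep $\kappa$, but bound the \emph{amount} by which it drops. The
tangent line at the point with the smaller image gives at once
\[
\kappa(x_{n+1},y_{n+1})\le\kappa(x_n,y_n)-\beta(x_n-y_n)^2,
\]
where $\beta>0$ is the concavity constant. The order of the points
plays no role, and the drop involves only the distance that we want to
estimate. Summing over $n$ finishes the proof, with the stronger
conclusion $\sum(x_n-y_n)^2<\infty$.

The ingredients are not new. The definitions and the use of $\kappa$
are taken from~\cite{AM}. The function
$\log(1+\kappa(u,v))=|\log u-\log v|$ is the part metric of
Thompson~\cite{Thompson}, and the condition $x|f'(x)|\le f(x)$, used
below, is the infinitesimal form of nonexpansiveness in this metric.
Such metrics are a classical tool for positive systems, where
convergence of trajectories to each other is known as path stability
(see, e.g., \cite{KN, Chen, Krause}). Tangent inequalities with a
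quadratic term and telescoping sums are routine in convex optimization
(see, e.g., \cite{Nesterov}). What we add is the additive estimate for
$\kappa$ and its consequences. No result from these works is used in
the proofs.

In Section~\ref{sec-ac} we prove the estimate for a single map. In
Section~\ref{sec-ns} we sum it, which completes the proof of the main
theorem, and then give two examples. In Section~\ref{sec-attr} we
return to skew products and recover the attracting graphs
of~\cite{AM}.

\section{$\alpha$-concavity and tangent lines}\label{sec-ac}

In this section $f\colon[0,a]\to[0,a]$ is a continuous concave map,
not identically zero, with $f(0)=0$. We write $f'_-$ for its left
derivative. By concavity, $f$ is positive on $(0,a)$, the functions
$f'_-(x)$ and $f(x)/x$ are nonincreasing on $(0,a]$, and
$f'_-(x)\le f(x)/x$.

\begin{definition}
For $\alpha\ge0$, a continuous function $g$ on $[0,a]$ is
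\emph{$\alpha$-concave} if $g(x)+\alpha x^2$ is concave. If $f$ is
strictly concave, its \emph{isoclinic point} is
\[
b=\sup\bigl\{x\in(0,a]\colon |f'_-(x)|<f(x)/x\bigr\}.
\]
\end{definition}

We will work with the points $v\in(0,a]$ at which
\begin{equation}\label{slope}
f(v)>0\qquad\text{and}\qquad |f'_-(v)|\le\frac{f(v)}v.
\end{equation}

\begin{lemma}\label{where}
Condition~\eqref{slope} holds for all $v\in(0,a]$ if $f$ is monotone,
and for all $v\in(0,b)$ if $f$ is strictly concave.
\end{lemma}

\begin{proof}
Only the inequality $-f'_-(v)\le f(v)/v$ needs checking. If $f$ is
monotone, then $f'_-(v)\ge0$. If $v<b$, the set defining $b$ contains
a point $w>v$, and $-f'_-(v)\le-f'_-(w)<f(w)/w\le f(v)/v$.
\end{proof}

Now we come to the estimate on which everything rests.

\begin{lemma}\label{drop}
Let $f$ be $\alpha$-concave, where $\alpha=\beta\max f$ and $\beta>0$.
If both $u$ and $v$ satisfy~\eqref{slope}, then
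\[
\kappa(f(u),f(v))\le\kappa(u,v)-\beta(u-v)^2.
\]
\end{lemma}

\begin{proof}
By symmetry we may assume that $f(v)\le f(u)$. The concave function
$f(x)+\alpha x^2$ lies below its left tangent line at $v$, which has
slope $f'_-(v)+2\alpha v$. At $x=u$ this reads
\[
f(u)-f(v)\le f'_-(v)(u-v)-\alpha(u-v)^2.
\]
Dividing by $f(v)$ and using~\eqref{slope} and $\alpha\ge\beta f(v)$,
we get
\[
\kappa(f(u),f(v))=\frac{f(u)-f(v)}{f(v)}
\le\frac{|u-v|}v-\beta(u-v)^2.
\]
Finally, $|u-v|/v\le\kappa(u,v)$.
\end{proof}

\section{Nonautonomous systems}\label{sec-ns}

Let $(f_n)_{n=1}^\infty$ be a sequence of maps of $[0,a]$ to itself,
all fixing $0$. The trajectories of $x_0$ and $y_0$ are given by
$x_{n+1}=f_{n+1}(x_n)$ and $y_{n+1}=f_{n+1}(y_n)$.

\begin{definition}
The sequence $(f_n)$ is \emph{pinched} if one of its terms is the zero
map. It is \emph{equiconcave}, with constant $\beta>0$, if $f_n$ is
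$(\beta\sup f_n)$-concave for every $n$.
\end{definition}

If the sequence is equiconcave and not pinched, then every $f_n$ is
strictly concave, and we denote its isoclinic point by $b_n$. The next
theorem contains Theorems~5.2 and~5.3 of~\cite{AM}.

\begin{theorem}\label{main}
Let $x_0,y_0\in(0,a]$. If $(f_n)$ is pinched, then $x_n=y_n=0$ for all
large $n$. If it is not pinched, assume that it is equiconcave with
constant $\beta$ and that either
\begin{enumerate}
\item[(a)] all maps $f_n$ are monotone, or
\item[(b)] $x_n,y_n<b_{n+1}$ for all $n\ge0$.
\end{enumerate}
Then
\begin{equation}\label{sum}
\sum_{n=0}^\infty(x_n-y_n)^2\le\frac{\kappa(x_0,y_0)}\beta.
\end{equation}
In particular, in all these cases $\lim_{n\to\infty}|x_n-y_n|=0$.
\end{theorem}

\begin{proof}
The pinched case is clear, since all the maps fix $0$. Otherwise, by
Lemma~\ref{where} and induction, $x_n$ and $y_n$ are positive and
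satisfy~\eqref{slope} for $f=f_{n+1}$. Hence Lemma~\ref{drop} gives
\[
\beta(x_n-y_n)^2\le\kappa(x_n,y_n)-\kappa(x_{n+1},y_{n+1})
\]
for all $n\ge0$. The right-hand sides telescope and $\kappa\ge0$,
so~\eqref{sum} follows.
\end{proof}

This completes the proof of the main theorem. Our first example shows
that square summability is the exact rate under its assumptions, even
for monotone maps.

\begin{example}\label{sharp}
Take any numbers $t_n\in(0,1/2]$, $n\ge0$, with $\sum t_n^2<\infty$.
Let $a=1$, $g(x)=x(2-x)$, and
\[
f_{n+1}(x)=c_n\bigl(\min\{x/t_n,1\}+g(x)\bigr),
\qquad c_n=\frac{t_{n+1}}{1+g(t_n)}.
\]
This map is increasing and $c_n$-concave, and its maximum is
$2c_n\le1$. Thus the sequence is equiconcave with $\beta=1/2$. If
$y_0=t_0$ and $x_0=t_0/2$, then $y_n=t_n$ and $x_n=r_nt_n$ with
$0<r_n<1$. Since $g(t)-g(rt)=(1-r)(g(t)-rt^2)$, we have
\[
1-r_{n+1}=(1-r_n)\left(1-\frac{r_nt_n^2}{1+g(t_n)}\right)
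\ge(1-r_n)(1-t_n^2).
\]
Therefore $y_n-x_n\ge Ct_n$ for all $n$, where
$C=\frac12\prod_{k=0}^\infty(1-t_k^2)>0$.
\end{example}

The second example concerns the index in~(b), where each point is
compared with the isoclinic point of the map about to be applied to
it. In Theorem~5.3 of~\cite{AM} the condition is printed as
$x_n,y_n<b_n$. It is~(b) that is used in the proof there and supplied
by the application to skew products. The printed index has to be read
in this way, because otherwise the conclusion fails.

\begin{example}\label{index}
Let $a=1$, and let $f_n(x)$ be $\frac83x(1-x)$ for odd $n$ and
$x(2-x)$ for even $n$. This sequence is equiconcave with $\beta=1$,
and $b_n$ is $2/3$ for odd $n$ and $1$ for even $n$. The trajectory of
$x_0=3/4$ alternates between $3/4$ and $1/2$. Choose $y_0\in(0,1)$
outside the countable set of points whose trajectory under the
polynomial $f_2\circ f_1$ contains $1/2$ or $3/4$. Then $x_n,y_n<b_n$
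for all $n\ge1$. However, $(f_2\circ f_1)'(3/4)=-4/3$, so the fixed
point $3/4$ is repelling and $y_{2n}$ does not converge to it.
\end{example}

\section{Equiconcave Attractors}\label{sec-attr}

It remains to translate Theorem~\ref{main} into the language of the
skew product~\eqref{skew}. Here $B$ is just a set, and $R$ is any map
of $B$ to itself.

\begin{definition}
The skew product $F$ is \emph{equiconcave} if there is $\beta>0$ such
that every $\psi_\te$ fixes $0$ and is $(\beta\sup\psi_\te)$-concave.
Such $F$ is \emph{monotone} if all $\psi_\te$ are monotone. It is
\emph{isoclinic} if, for every $\te$, all values of $\psi_\te$ are
smaller than the isoclinic point of $\psi_{R(\te)}$ (taken to be $a$
for the zero map).
\end{definition}

Write $\pi_2(\te,x)=x$. Two points $p,q$ of one fiber are
\emph{asymptotic} if $\pi_2(F^n(p))-\pi_2(F^n(q))\to0$. The
\emph{basin} of the graph of $\phi\colon B\to[0,a]$ consists of the
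points $(\te,x)$ for which $\pi_2(F^n(\te,x))-\phi(R^n(\te))\to0$. Let
$W$ be the set of points whose forward trajectory avoids
$B\times\{0\}$. Clearly, $F(W)\subset W$.

\begin{corollary}\label{asym}
For a monotone or isoclinic equiconcave skew product, any two points
$p,q\in W$ lying in the same fiber are asymptotic.
\end{corollary}

\begin{proof}
If $p$ and $q$ lie over $\te$, apply Theorem~\ref{main} with
$f_n=\psi_{R^n(\te)}$, $x_0=\pi_2(F(p))$ and $y_0=\pi_2(F(q))$.
\end{proof}

In particular, a point $(\te,x)\in W$ belongs to the basin of every
graph that is positive and invariant over $\{R^n(\te)\colon n\ge N\}$
for some $N$. This is the attraction asserted in Theorems~6.4 and~6.8
of~\cite{AM}. We finish with the existence of an attracting graph
(Corollary~6.6 of~\cite{AM}). The construction, one full orbit at a
time, is the one used there, except that over a periodic orbit we let
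Corollary~\ref{asym} find the fixed point.

\begin{theorem}\label{graph}
For a monotone or isoclinic equiconcave skew product there is a
function $\phi\colon B\to[0,a]$ such that the basin of its graph
contains $W$.
\end{theorem}

\begin{proof}
Partition $B$ into full orbits, putting $\te$ and $\sigma$ together
when $R^n(\te)=R^m(\sigma)$ for some $n,m\ge0$. Let $\orb$ be one of
them. If no point of $W$ lies over $\orb$, set $\phi=0$ on $\orb$.
Otherwise choose $p=(\te,x)\in W$ with $\te\in\orb$. We look for a
point $q$, asymptotic to $p$, whose forward trajectory has at most one
point in each fiber.

If the points $R^n(\te)$ are all distinct, take $q=p$. If not, replace
$p$ by one of its images, so that $\te$ is periodic. Let $k$ be its
least period, and let $G$ be the continuous map induced by $F^k$ on
the fiber over $\te$. Corollary~\ref{asym}, applied to $p$ and
$F^k(p)$, gives $G^{n+1}(x)-G^n(x)\to0$. Hence $z=\limsup G^n(x)$ is a
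fixed point of $G$, and we take $q=(\te,z)$. If $z>0$, then $q\in W$,
so $q$ is asymptotic to $p$. If $z=0$, then $G^n(x)\to0$, and the same
follows from the continuity of the $k$ fiber maps involved.

Set $\phi(R^n(\te))=\pi_2(F^n(q))$ for $n\ge0$, and $\phi=a/2$ on the
rest of $\orb$. If $p'\in W$ lies over $\orb$, then $F^m(p')$ and
$F^n(p)$ share a fiber for some $m,n$. By Corollary~\ref{asym},
$F^m(p')$ is asymptotic to $F^n(p)$, and hence to $F^n(q)$, whose
trajectory lies on the graph. Thus $p'$ is in the basin.
\end{proof}

The definition of an attractor in~\cite{AM} also asks that, in a given
fiber, the basin contain the point of the graph and be large (for
instance, of positive length). The graph just constructed has these
properties over $\te$ if none of the maps $\psi_{R^n(\te)}$, $n\ge0$,
is zero. Indeed, then $\{\te\}\times(0,a)\subset W$, and the point
$(\te,\phi(\te))$ either lies in this set or stays on the graph
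forever. It also has them if infinitely many of those maps are zero,
since then $\phi=0$ on the full orbit of $\te$ and the whole fiber is
attracted. Each remaining fiber is eventually mapped into
$B\times\{0\}$. No graph can attract both such a fiber and $W$, unless
the trajectories from $W$ over the same full orbit tend to $0$. Thus,
both here and in~\cite{AM}, these fibers must in general be left out.

\begin{thebibliography}{9}

\bibitem{AMuni}
Ll.~Alsed\`a and M.~Misiurewicz, \emph{Attractors for unimodal
quasiperiodically forced maps}, J. Difference Equ. Appl. \textbf{14}
(2008), 1175--1196.

\bibitem{AM}
Ll.~Alsed\`a and M.~Misiurewicz, \emph{Skew product attractors and
concavity}, Proc. Amer. Math. Soc. \textbf{143} (2015), 703--716;
arXiv:1212.4437.

\bibitem{Chen}
Y.-Z.~Chen, \emph{Path stability and nonlinear weak ergodic theorems},
Trans. Amer. Math. Soc. \textbf{352} (2000), 5279--5292.

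\bibitem{Keller}
G.~Keller, \emph{A note on strange nonchaotic attractors}, Fund. Math.
\textbf{151} (1996), 139--148.

\bibitem{Krause}
U.~Krause, \emph{Positive Dynamical Systems in Discrete Time: Theory,
Models, and Applications}, De Gruyter, Berlin, 2015.

\bibitem{KN}
U.~Krause and R.~D.~Nussbaum, \emph{A limit set trichotomy for
self-mappings of normal cones in Banach spaces}, Nonlinear Anal.
\textbf{20} (1993), 855--870.

\bibitem{Nesterov}
Yu.~Nesterov, \emph{Introductory Lectures on Convex Optimization},
Kluwer, Boston, 2004.

\bibitem{Thompson}
A.~C.~Thompson, \emph{On certain contraction mappings in a partially
ordered vector space}, Proc. Amer. Math. Soc. \textbf{14} (1963),
438--443.

\end{thebibliography}

\end{document}
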